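# The full knot Floer complex of satellite knots with (1,1)-patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen proved that the filtered hat knot Floer complex of a satellite with a (1,1)-pattern is the Floer complex of two curves in a doubly marked torus. Chen and Hanselman extended this to the ring $\mathbb F[U,V]/(UV)$. We prove the pairing theorem over the whole ring $\mathbb F[U,V]$, with its bigrading, for every companion in $S^3$ and every (1,1)-pattern. The theorem also covers all (1,1)-knots in the filling solid torus of any nonzero Dehn surgery.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$ and $R=\mathbb F[U,V]$, with $\deg U=(-2,0)$ and $\deg V=(0,-2)$. Write $CFK(K)$ for the full knot Floer complex over $R$. It is equivalent to $CFK^\infty(K)$.

Let $X$ be the exterior of $K\subset S^3$. Identify $\partial X$ with $T=\mathbb R^2/\mathbb Z^2$, preserving orientation, so that the Seifert longitude $\lambda$ is horizontal and the meridian is vertical. Let $\delta$ be a short horizontal segment at vertical coordinate $0$, with left endpoint $w$ and right endpoint $z$. Let $\mu$ be the vertical circle through its midpoint.

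An embedded nonseparating circle $\beta\subset T\setminus\{w,z\}$ determines a Dehn filling $S^3_\beta$ of $X$ and a knot $K_\beta\subset S^3_\beta$. The knot is the union of $\delta$ and an arc from $w$ to $z$ in $T\setminus\beta$, pushed into the filling solid torus. Thus $K_\mu=K$. The circles homologous to $\pm\mu$ are the genus-one diagrams of (1,1)-patterns $P$, and for these $K_\beta=P(K)$.

Hanselman [H1] defined *decorated curves* $(\Gamma,b)$: immersed multicurves in the cylinder $\bar T=\mathbb R^2/\mathbb Z\lambda$, equipped with bounding chains. They have combinatorial Floer complexes $CF(\Gamma,b;\beta)$ over $R$, recalled in §2.2. We say that $(\Gamma,b)$ *represents* $K$ if $CF(\Gamma,b;\mu)\simeq CFK(K)$ as relatively bigraded complexes. He constructed such a curve from $CFK(K)$ for every $K$.

### Previous results

* Chen [C, Theorem 1.2] proved the pairing theorem for (1,1)-patterns for the filtered hat complex, that is, over $R/(V)$.
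* Chen and Hanselman [CH] proved it over $R/(UV)$. Over that ring they also treat arbitrary patterns, using diagrams of higher genus. Cables were treated earlier in [HW].
* Over $R$, Hanselman [H1] proved it for dual knots of integer surgeries.
* D. Chen, Zemke and Zhou [CZZ] gave an algebraic formula over $R$ for *L-space patterns*, using Zemke's surgery modules. As they note, some (1,1)-patterns are not L-space patterns.

### The new result

**Theorem 1.** *Let $K\subset S^3$ be any knot, and let $(\Gamma,b)$ be any decorated curve representing it.*

*(a) For every (1,1)-pattern $P$ with diagram $\beta$, there is a homotopy equivalence of relatively bigraded complexes over $\mathbb F[U,V]$*
$$CFK(P(K))\simeq CF(\Gamma,b;\beta).$$

*(b) More generally, suppose only that $\beta$ is not homologous to $\pm\lambda$. There is a bijection between $\mathrm{Spin}^c(S^3_\beta)$ and the lifts $\bar\beta$ of $\beta$ to $\bar T$ under which*
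$$CFK(S^3_\beta,K_\beta,\mathfrak s)\simeq CF(\Gamma,b;\bar\beta)$$
*as relatively bigraded complexes over $\mathbb F[U,V]$.*

Part (a) is a case of (b), and its absolute bigrading is fixed by the usual normalization for knots in $S^3$. The pairing therefore also gives the arrows divisible by $UV$, which [C] and [CH] discard. It computes $\Upsilon$, the invariants $V_s$, and the $d$-invariants of surgeries on $P(K)$. If $K$ is thin or an L-space knot, one may take $b=0$ [H2, §1.1], and only ordinary bigons are counted. We make no claim about patterns without a genus-one diagram.

**Corollary 2.** *Let $P$ be a (1,1)-pattern, and let $\tilde\beta$ be a lift of its diagram to $\mathbb R^2$. Let $f$ be an orientation-preserving diffeomorphism of $\mathbb R^2$ that permutes the oriented lifts of $\delta$, takes $\tilde\beta$ to a lift of $\mu$, and conjugates translation by a multiple of $\lambda$ to translation by $\lambda$. Then $f$, applied to the preimage of a decorated curve representing $K$, gives a decorated curve representing $P(K)$.*

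This follows from Theorem 1 because $f$ preserves polygons and their weights and transports gradings. It applies to the planar transforms for cables and one-bridge braids in [HW, CH], which are therefore valid for the full complex.

### Method

We show that both sides of Theorem 1 are equivalent to one mapping cone, built from two vertical circles. The cone is a two-basepoint analogue of Zemke's exact triangle [Z]. It is modelled on a Čech complex for the mirror of the twice marked torus [LP], although no mirror symmetry is used.

For very steep $\beta$, the equivalence follows from the large surgery argument of [OS2, §4] and [R]. It then passes to every $\beta$ by the mechanism behind the surgery exact triangle [OS3, §4]. Besides standard Floer theory, we use Hanselman's construction (§2.2) and a stabilization theorem for holomorphic polygons (§2.3).

## 2. Two Floer theories

### 2.1. Polygons on the torus

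For embedded essential circles $\gamma_0,\dots,\gamma_d$ in general position, $CF(\gamma_i,\gamma_j)$ is generated by $\gamma_i\cap\gamma_j$. The operation
$$m_d:CF(\gamma_0,\gamma_1)\otimes\dots\otimes CF(\gamma_{d-1},\gamma_d)\to CF(\gamma_0,\gamma_d)$$
counts immersed polygons with convex corners. Each is weighted by a monomial recording its multiplicities at the marked points.

We always traverse the boundary with the polygon on the right. The $i$th input is then the corner where we pass from $\gamma_{i-1}$ to $\gamma_i$. This is the Heegaard Floer convention. The Maslov index $\operatorname{ind}$ is additive under juxtaposition, and equals $2-d$ for the polygons counted.

### 2.2. The curve theory

We recall what we need from [H1, §3]. A decorated curve consists of the following data.

* A compact immersed multicurve $\Gamma\subset\bar T$, missing the lifts of $\delta$.
* A grading of $\Gamma$ with respect to a line field on $\bar T$ that has a radial singularity at each lift of $w$. Sliding the singularities along $\delta$ to $z$ gives a second line field. The two together give bigradings.
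* A sum $b=\sum(UV)^{k_c}c$ of self-intersection points, with $k_c\ge0$, which has degree $-1$ and satisfies the Maurer–Cartan equation.

Polygons may have extra corners at the points $c$. Such a corner adds $k_c$ to the multiplicity at every marked point. The complex $CF(\Gamma,b;\beta)$ counts these generalized bigons with weight $U^{n_w}V^{n_z}$.

The bigon counts are required to be finite: for a fixed compact immersed arc, only finitely many generalized bigons between $\Gamma$ and the arc have a given value of $n_w$. In [H1] this is arranged by excluding immersed annuli.

The polygon counts with $(\Gamma,b)$ in the place of $\gamma_0$ satisfy the $A_\infty$ relations [H1, §3]. The proof cancels pairs of terms with the same domain, so it allows any weights at the marked points. Representing curves exist by [H1, Theorem 1.1], after a symmetry of the cylinder if needed to match conventions.

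### 2.3. The Heegaard theory

Choose a Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\xi)$ for $X$ with $\Sigma=T\#\Sigma_0$. Here $\boldsymbol\xi$ is a complete system of attaching circles on $\Sigma_0$, and $\boldsymbol\alpha$ is a complete system on $\Sigma$ that misses $\delta$. Then $(\Sigma,\boldsymbol\alpha,\beta\cup\boldsymbol\xi,w,z)$ is a diagram for $K_\beta$.

Complete each circle $\gamma\subset T$ that we use by its own small Hamiltonian translate of $\boldsymbol\xi$. Let $\Theta$ denote the top generator for any two translates. We use the following result.

**Stabilization theorem** ([HHSZ, §5]; see also [N, §2] and [Z]). *Fix finitely many classes of polygons between these completed systems, with inputs $y_i\times\Theta$. If the connected sum neck is sufficiently long, then on these classes*
$$m_d(y_1\times\Theta,\dots,y_d\times\Theta)=m_d(y_1,\dots,y_d)\times\Theta .$$
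*The equality holds separately for each domain on $T$.*

Thus the complexes $CF(\boldsymbol\alpha,\gamma\cup\boldsymbol\xi)$ form an $A_\infty$-module over the operations of §2.1. Only finitely many diagrams and classes will matter at a time. We choose compatible almost complex structures with a long neck for all of them.

From now on, $M(\gamma)$ denotes either $CF(\boldsymbol\alpha,\gamma\cup\boldsymbol\xi)$ or $CF(\Gamma,b;\gamma)$. Statements about $M$ apply to both theories.

After shrinking $\delta$, choose a vertical band around it that misses the neck and the double points of $\Gamma$, and that meets $\boldsymbol\alpha$ and $\Gamma$ in horizontal segments. Choose a disc $D\supset\delta$ in the band, missing $\boldsymbol\alpha$ and $\Gamma$.

### 2.4. Positions of generators

Each generator of $M(\gamma)$ has a *position* in $\bar T$, lying over $\gamma$. Positions have two properties.

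**(P1)** Their vertical coordinates lie in $(-c,c)$, for an integer $c$ independent of $\gamma$.

**(P2)** For a polygon from a generator $x$ to a generator $x'$, the boundary path along the circles in $T$ lifts to a path between their positions.

In the curve theory this is clear. In the Heegaard theory, represent the generator of $H^1(X)$ on $\Sigma$ by a map $\phi:\Sigma\to\mathbb R/\mathbb Z$ equal to the vertical coordinate on $T$. Choose real lifts $\phi_\alpha$ and $\phi_\xi$ near each $\alpha$-circle and each $\xi$-circle. For a generator $x$, put
$$H(x)=\sum_{q\in x}\phi_\alpha(q)-\sum_{q\in x\setminus\gamma}\phi_\xi(q).$$
Its position is the lift of the point $x\cap\gamma$ with vertical coordinate $H(x)$. Then (P1) is immediate, and (P2) is Stokes' theorem for $d\phi$. We are free to add an integer constant to $H$.

Since $H_1(X)=\mathbb Z$ and $H_2(X)=0$, there is a converse.

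**(P3)** In the Heegaard theory, every such path between positions comes from a class of polygons. The class is unique up to $[\Sigma]$ and the thin periodic domains between translates of $\boldsymbol\xi$.

Suppose $\beta$ is not homologous to $\pm\lambda$. Then $M(\beta)$ splits over the lifts of $\beta$ to $\bar T$. In the Heegaard theory this is the $\mathrm{Spin}^c$ splitting, by (P3). We lift further to a line $\tilde\beta\subset\mathbb R^2$ and write $M(\tilde\beta)$ for the summand.

## 3. Two auxiliary circles

### 3.1. Marked points and rings

Take small disjoint discs $D_w,D_z\subset D$ around $w,z$. Replace $w$ by points $p_1,p_2\in D_w$ immediately to its left and right. Replace $z$ similarly by $p_3,p_4\in D_z$. An *ordinary curve* is an embedded nonseparating circle missing $D_w\cup D_z$.

Let $\nu_1$ be the vertical circle through $z$. Let $\nu_0$ be the vertical circle through $w$, modified by two thin horizontal fingers:

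* one runs to the right, slightly above $\delta$;
* the other runs to the left around the torus, slightly below the level of $\delta$.

Each finger stops just after crossing $\nu_1$, inside $D_z$. Call the two small bigons beyond $\nu_1$ the *tips*.

The lifts of these circles to $\mathbb R^2$ are the *columns* $\tilde\nu_k$, $k\in\mathbb Z$. They are numbered from left to right, with $\tilde\nu_k$ covering $\nu_{k\bmod2}$. Only adjacent columns meet.

Modulo vertical translation, two adjacent columns meet twice and bound two bigons: an unmarked tip and a large bigon. There are two types.

* *Type $+$*: the odd column is on the right, and the large bigon contains $p_2,p_3$.
* *Type $-$*: the odd column is on the left, and the large bigon contains $p_4,p_1$.

Let $\theta_\pm\in CF(\nu_0,\nu_1)$ be the common input of the two bigons of type $\pm$.

Fix $N\ge1$ and put $R_N=R/(U^N,V^N)$. Define
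$$A_0=R_N[a_1,a_2]/(a_1a_2-U),\qquad A_1=R_N[a_3,a_4]/(a_3a_4-V),$$
$$B_+=(A_0\otimes_{R_N}A_1)/(a_2a_3-1),\qquad B_-=(A_0\otimes_{R_N}A_1)/(a_4a_1-1).$$
So $B_+=R_N[a_2^{\pm1}]$ and $B_-=R_N[a_1^{\pm1}]$.

A polygon with multiplicity $n_j$ at $p_j$ has weight $\prod a_j^{n_j}$. If it has no side on $\nu_1$, then $n_3=n_4$, and we read its weight in $A_0$. With no side on $\nu_0$ we use $A_1$, and with no side on either we use $R_N$. With a corner at $\theta_\pm$ we use $B_\pm$.

The *height* $h$ of a point on a column is the integer part (floor) of its vertical coordinate. The circle $\nu_i$ crosses the level of $\delta$ only between its two marked points. Hence
$$h\text{ increases by }n_2-n_1\text{ along a side on }\nu_0,\quad\text{and by }n_4-n_3\text{ along a side on }\nu_1.\tag{1}$$
Give $a_1,a_3$ height $1$ and $a_2,a_4$ height $-1$. Then the complexes $M(\nu_i)$ are graded by height. Each of $A_0,A_1,B_\pm$ is free over $R_N$, with one basis monomial in each height.

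### 3.2. Isotopies

A *small translate* $\gamma^+$ of $\gamma$ is a very close copy crossing $\gamma$ twice. Let $e\in CF(\gamma,\gamma^+)$ be the common input of the two thin bigons.

Multiplication by $e$, meaning $m_2$ with input $e$, is an isomorphism. For polygons on the surface it is the nearest-point bijection. In the Heegaard theory it is unitriangular with respect to that bijection, by the usual argument [OS1, §9].

**Lemma 3.** *Let $\gamma,\gamma'$ be homologous circles. Suppose they have lifts to the corresponding annular cover that meet twice and bound two bigons of weight $1$. Let $\theta$ be the common input of these bigons, and let $\theta'$ be the analogous point for $(\gamma',\gamma^+)$. Then $m_1\theta=0$, $m_2(\theta,\theta')=e$, and multiplication by $\theta$ is a homotopy equivalence.*

*Proof.* The two bigons cancel in $m_1\theta$. By parity, a triangle with inputs $\theta,\theta'$ has output $e$. Such triangles correspond to bigons whose $\gamma$-side passes through $e$. The $\gamma$-sides of the two bigons cover $\gamma$ once, so there is exactly one.

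By the $A_\infty$ relations, multiplication by $\theta$ followed by $\theta'$ is homotopic to an isomorphism. The same argument starting from $\gamma'$ shows that both maps are homotopy equivalences. ∎

An isotopy avoiding the marked points is a composition of such moves with unmarked bigons, because two nearby circles each cross a suitable third circle twice. This gives the standard invariance statement: isotopies induce homotopy equivalences that respect lifts and gradings, and that commute with $m_2$ up to the homotopy $m_3$.

We use these equivalences only for circles not homologous to $\pm\lambda$. The sums over lifts of $\theta$ and $\theta'$ are then finite, because a distant lift forces a negative multiplicity.

In particular, Lemma 3 applies to $\theta_\pm$ over $B_\pm$.

### 3.3. Test lists and finiteness

A *pair* consists of two ordinary curves that meet twice and bound two unmarked bigons. A *triad* consists of three ordinary curves that meet pairwise once and cut $T$ into two triangles and a hexagon, with $D_w\cup D_z$ in the hexagon. Order a triad cyclically so that its triangles are counted by $m_2$.

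A *test list* is $(\gamma_1,\gamma_2,\gamma_1^+)$ for a pair, or $(\gamma_1,\gamma_2,\gamma_3,\gamma_1^+)$ for a triad. The other curves of the pair or triad cut $\gamma_1$ into two arcs, and we require $\gamma_1^+$ to cross each arc once. The region containing the marked points then abuts both sides of every curve in the list.

A list of ordinary curves is *well placed* if the following holds. For each curve $\gamma$ in the list, each $p_j$, and each sign, there is an arc in $D\setminus(\nu_0\cup\nu_1)$ starting at $p_j$ whose intersection number is that sign with $\gamma$ and zero with the other curves of the list.

**Lemma 4.** *(a) Finitely many test lists can be made well placed by one ambient isotopy fixing $D_w\cup D_z$.*

*(b) For a well placed list together with $\nu_0,\nu_1$, all the polygon counts over $R_N,A_i,B_\pm$ are finite, in both theories.*

*Proof.* (a) Prescribe the points where the translates will cross, and regard them as vertices. For each pair or triad, each $p_j$, and each edge of the marked region, choose a path from $p_j$ to that edge. It should leave its small disc horizontally, away from the other marked point in that disc, and then stay in the marked region outside $D_w\cup D_z$.

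Make these paths generic. By an ambient isotopy, push all their endpoints back along the paths until they lie just outside the small discs. Each transported path is homotopic, relative to its endpoints, to a short arc in $D\setminus(\nu_0\cup\nu_1)$. Intersection numbers with the transported curves are unchanged. Now choose the translates, and end each arc just past the first strand at its final edge.

(b) In each ring some $a_j$ is nilpotent, or is absorbed into the nilpotent variable $U$ or $V$. So nonzero weight bounds one multiplicity $n_j$.

Suppose infinitely many polygons with the same inputs and output had distinct boundaries along the circles in $T$. By Dickson's lemma, two of their domains would differ by a chain $\mathcal P\ge0$ vanishing at $p_j$. Its boundary contains each circle with an integer coefficient, and these coefficients are not all zero.

At the ends of the arcs from $p_j$, the multiplicities of $\mathcal P$ are plus and minus the coefficients of the ordinary curves. So those coefficients vanish. The part of $\partial\mathcal P$ on $\boldsymbol\alpha$, $\boldsymbol\xi$ or $\Gamma$ has zero vertical displacement. Hence the rest is a nonzero multiple of $\nu_0-\nu_1$.

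On $D$, therefore, $\mathcal P$ is a nonzero multiple of (large bigon) $-$ (tip), for the type whose large bigon misses $p_j$. This chain takes both signs on $D$, a contradiction.

So only finitely many boundary paths occur. In the curve theory, each gives finitely many polygons by §2.2, after its corners are rounded. In the Heegaard theory, (P3) gives the same conclusion, since nonzero thin domains take both signs. ∎

## 4. A mapping cone for every curve

Let $\beta$ be well placed. Put $Y_i=CF(\beta,\nu_i)$ and $M_i=M(\nu_i)$, both over $A_i$. Multiplication by $\theta_\pm$ gives homotopy equivalences
$$E_\pm:Y_0\otimes B_\pm\to Y_1\otimes B_\pm,\qquad F_\pm:M_0\otimes B_\pm\to M_1\otimes B_\pm .$$
Define
$$G_i=\operatorname{Hom}_{A_i}(Y_i,M_i),\qquad G_\pm=\operatorname{Hom}_{B_\pm}(Y_0\otimes B_\pm,\,M_1\otimes B_\pm).$$
Let $G(\beta)=G_0\oplus G_1\oplus G_+\oplus G_-$, with differential
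$$(f_0,f_1,f_\pm)\mapsto(\partial f_0,\ \partial f_1,\ \partial f_\pm+F_\pm f_0+f_1E_\pm).$$
Define $\Phi:M(\beta)\to G(\beta)$ by
$$\Phi(x)=\big(m_2(x,\cdot),\ m_2(x,\cdot),\ m_3(x,\cdot,\theta_\pm)\big).$$
The $A_\infty$ relations for $(x,y)$ and $(x,y,\theta_\pm)$ say that $\Phi$ is a chain map over $R_N$. Let $Q(\beta)$ be its cone, reduced modulo $(U,V)$.

**Theorem 5.** *Every ordinary curve is isotopic to a well placed curve $\beta$ for which $Q(\beta)$ is acyclic in both theories. The curve can be chosen independently of $N$.*

### 4.1. Pairs and triads

**Lemma 6.** *Consider a well placed test list. If $Q(\gamma_2)$ is acyclic, and also $Q(\gamma_3)$ in the case of a triad, then $Q(\gamma_1)$ is acyclic.*

*Proof.* The complexes $Q(\gamma)$ form an $A_\infty$-module. A nonempty composable sequence $\mathbf y$ of intersection points of ordinary curves sends $(x,f_0,f_1,f_\pm)$ to the element with components
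$$\begin{aligned}
x'&=m(x,\mathbf y),\\
f_i'&=m(x,\mathbf y,\cdot)+f_i\big(m(\mathbf y,\cdot)\big),\\
f_\pm'&=m(x,\mathbf y,\cdot,\theta_\pm)+f_1\big(m(\mathbf y,\cdot,\theta_\pm)\big)+f_\pm\big(m(\mathbf y,\cdot)\big).
\end{aligned}$$
Here $m$ is the operation with the indicated number of inputs. The module relations follow by expanding and applying the $A_\infty$ relations, with $m_1\theta_\pm=0$. Write $q\cdot(\mathbf y)$ for this action.

The action of $e$ is triangular with isomorphisms on the diagonal, so it is an isomorphism $Q(\gamma_1)\to Q(\gamma_1^+)$. It therefore suffices to show that $q\cdot e$ is a boundary for every cycle $q\in Q(\gamma_1)$.

For a pair, Lemma 3 shows that $q\cdot e$ is homologous to $(q\cdot\theta)\cdot\theta'$, and $q\cdot\theta$ is a boundary.

For a triad, let $t_1,t_2,t_3$ be the intersection points of consecutive curves in the list. Modulo $(U,V)$ we have the standard counts [OS3, §4]
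$$m_1t_i=0,\qquad m_2(t_1,t_2)=m_2(t_2,t_3)=0,\qquad m_3(t_1,t_2,t_3)=e.$$
Indeed, the two triangles cancel, and exactly one of their $\gamma_1$-sides passes through $e$.

Choose $q_2$ with $\partial q_2=q\cdot t_1$. Then $q_2\cdot t_2+q\cdot(t_1,t_2)$ is a cycle, so it equals $\partial q_3$ for some $q_3$. The module relations give
$$q\cdot e=\partial\big(q_3\cdot t_3+q_2\cdot(t_2,t_3)+q\cdot(t_1,t_2,t_3)\big).\qquad∎$$

### 4.2. Lifting the cone

Suppose $\beta$ is not homologous to $\pm\lambda$, and fix a lift $\tilde\beta$. Let $Y^k$ be the complex over $A_{k\bmod2}$ generated by $\tilde\beta\cap\tilde\nu_k$, and let $M^k=M(\tilde\nu_k)$.

Let $G^k$ be the complex of finitely supported, height-preserving linear maps $Y^k\to M^k$. Define $G^{k+1/2}$ similarly for columns $k$ and $k+1$, using maps over $B_\pm$ from the complex $Y$ of the even column to the complex $M$ of the odd column.

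An $R_N$-basis element of $G(\beta)$ is a map $y\mapsto ax$, where $a$ is a basis monomial. The rule $h(y)=h(a)+h(x)$ identifies these elements with pairs of lifts of $y$ and $x$ to the appropriate columns, up to horizontal translation. Horizontal translations act freely on the lifts of $\beta$.

By (P2) and (1), $\Phi$ is therefore the direct sum, over the lifts of $\beta$ to $\bar T$, of maps
$$\Phi:M(\tilde\beta)\longrightarrow G(\tilde\beta)=\operatorname{Cone}\Big(\bigoplus_kG^k\to\bigoplus_kG^{k+1/2}\Big).\tag{2}$$
Each map $G^k\to G^{k\pm1/2}$ is extension of scalars followed by a homotopy equivalence.

### 4.3. Steep curves

Consider a curve whose lifts are graphs of increasing functions and which meets each vertical circle once. Straighten the columns, and let $s_k$ be the height at which a lift crosses column $k$. Call the curve, and any curve isotopic to it, *steep* if $s_{k+1}-s_k\ge2c$ for all $k$. Here $c$ is the constant in (P1), chosen to work in both theories.

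**Lemma 7.** *If $L$ is steep and well placed, then $Q(L)$ is acyclic.*

*Proof.* Work modulo $(U,V)$ and fix a lift $\tilde L$. By isotopy invariance, $Y^k$ is homotopy equivalent to a free module on one generator $y_k$ of height $s_k$. So $G^k$ is equivalent to the part of $M^k$ in height $s_k$.

Let $k_0$ be the least $k$ with $s_k\ge-c$. If $k>k_0$, then $s_k$ exceeds the height of every generator. The part in height $s_k$ is then spanned by generators times positive powers of $a_1$ or $a_3$, according to the parity of $k$. That variable is invertible in the ring on the left of column $k$, and zero in the ring on its right. Hence, on homology, $G^k\to G^{k-1/2}$ is an isomorphism and $G^k\to G^{k+1/2}$ is zero.

For $k<k_0$ the same holds with left and right exchanged. So the projection $G(\tilde L)\to G^{k_0}$ has acyclic kernel. It remains to show that
$$m_2(\cdot,y_{k_0}):M(\tilde L)\to(M^{k_0})_{h=s_{k_0}}\tag{3}$$
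is a quasi-isomorphism.

This statement involves only one column and is invariant under isotopy. We may therefore straighten that column and make $L$ an increasing graph. The crossings with columns $k_0-1$ and $k_0+1$ lie below $-c$ and above $c$. So we may also arrange that the part of $\tilde L$ with vertical coordinate in $[-c,c]$ lies in the lift of the band around column $k_0$.

By (P1), sliding along the horizontal segments in the band now gives a bijection $x\mapsto x'$ from generators of $M(\tilde L)$ to generators of $M^{k_0}$. The wedge at $y_{k_0}$ between $\tilde L$ and the column, cut off by the segment from $x$ to $x'$, is a triangle. It has the required orientation because $L$ has positive slope. It covers marked points on only one side of the column, so its weight is the basis monomial of height $s_{k_0}-h(x')$. These triangles give a bijection between the bases in (3).

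In the curve theory there are no other triangles. A convex corner at $y_{k_0}$ with the required orientation lies in one of the two wedges. Sweep that wedge by horizontal segments. The triangle ends when the sweep first meets its $\Gamma$-side, since $\Gamma$ is horizontal and has no double points in the band.

In the Heegaard theory, add the small triangles at $\Theta$. The resulting class has count one, as in [OS2, §4]. Any other contributing class, with output $x''$, differs from it by thin domains and a disc class $\psi$ from $x'$ to $x''$.

Every region of the diagram for $M^{k_0}$ contains points outside the wedge and the thin domains, so $\psi\ge0$. Also $\psi\ne0$, because adding a nonzero thin domain alone creates a negative multiplicity. Finally, $\psi$ misses the marked points of the other column, since $U=V=0$.

This is a diagram for $S^3$, so it has no nonzero periodic domain missing those points. Such classes $\psi$ therefore define a strict partial order on generators. The map (3) is unitriangular for this order, and hence is an isomorphism. ∎

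### 4.4. Proof of Theorem 5

Let $\mathcal S$ be the smallest set of isotopy classes of ordinary curves that contains the steep curves, and that contains the third member of a triad whenever it contains the other two.

Write $\tau_a$ for the Dehn twist about $a$. If $a$ and $a'$ meet once, then $a,a',\tau_a^{\pm1}a'$ form a triad in a neighborhood of $a\cup a'$, for either sign.

Let $L$ be a steep graph, and let $\mu'$ be a vertical circle outside the band. Twisting $L$ about $\mu$ or $\mu'$, in the direction that increases its slope, gives a steep curve. So $\mu,\mu'\in\mathcal S$.

The pure mapping class group of $(T,w,z)$ is generated by the twists about $\mu,L,\mu'$ [FM, §4.4]. Consider the mapping classes $f$ with $f(\mu),f(L),f(\mu')\in\mathcal S$. The identity is one of them. Any two of the three curves meet at most once, and
$$f\tau_a^{\pm1}(a')=\tau_{f(a)}^{\pm1}f(a').$$
So this set of mapping classes is closed under right multiplication by the generators and their inverses, and is the whole group. The group acts transitively on nonseparating curves. Hence $\mathcal S$ contains every class.

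A given curve can thus be reached from steep curves through finitely many triads and isotopies. Decompose the isotopies into pairs. This gives finitely many test lists, each with its new curve in the first place. Make them all well placed by Lemma 4(a). Lemma 7 and repeated use of Lemma 6 finish the proof. ∎

## 5. Proof of Theorem 1

Isotope $\beta$ as in Theorem 5. We first grade the cone (2), and then compare the two theories.

### 5.1. Gradings

Use the two line fields of §2.2, with their singularities placed at $p_1$ and $p_4$. Grade $\tilde\beta$ and the columns with respect to both. This assigns $g(x)\in\mathbb Z^2$ to their intersection points and to the lifted generators of the curve theory. For every class of polygons in the plane,
$$\sum g(\text{inputs})-g(\text{output})=(\operatorname{ind}-2n_1,\ \operatorname{ind}-2n_4).\tag{4}$$

**Lemma 8.** *The lifted Heegaard generators on $\tilde\beta$ and on the columns can be graded so that (4) also holds in the Heegaard theory.*

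*Proof.* The right side of (4) is additive. It vanishes on $[\Sigma]$ and on thin domains, so by (P3) it depends only on the lifted corners. It is unchanged when a bigon or triangle on $T$ is stabilized with corners $\Theta$.

Bigons therefore define $g$ up to a constant on each $M(\tilde\gamma)$. If two lines $\tilde\gamma,\tilde\gamma'$ meet, all triangles for $(\boldsymbol\alpha,\tilde\gamma,\tilde\gamma')$ differ by bigons. So (4) for these triangles is a single condition relating two constants. Use these conditions to fix the constants on successive columns. Then fix the constant on $\tilde\beta$ using one column that it meets.

Suppose $\tilde\beta$ meets two adjacent columns. A quadrilateral for $\boldsymbol\alpha$, $\tilde\beta$ and these columns splits into two triangles in two ways. If (4) holds for three of the four triangles, it holds for the fourth.

The columns met by $\tilde\beta$ form an interval, because $\beta$ avoids the tips. So (4) holds for all triangles. Every quadrilateral splits into triangles for $(\boldsymbol\alpha,\beta,\nu_0)$ and $(\boldsymbol\alpha,\nu_0,\nu_1)$, so it also satisfies (4). ∎

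Put $d_k=\lfloor k/2\rfloor\deg(UV)$. Grade the ring of column $k$ by setting $\deg a_2=d_k$ for even $k$ and $\deg a_3=-d_k$ for odd $k$. The degrees of $a_1,a_4$ are then determined by those of $U,V$. For each two adjacent columns, the relation defining $B_\pm$ is homogeneous.

Assign the number $d=d_k$ to column $k$, and $d=0$ to $\tilde\beta$, $\boldsymbol\alpha$ and $\Gamma$. If $x$ is a generator for an ordered pair of curves with numbers $d,d'$, put
$$|x|=g(x)+h(x)(d-d').$$
In particular $|x|=g(x)$ on $M(\tilde\beta)$.

The weight of a polygon is $U^{n_1}V^{n_4}a_2^{n_2-n_1}a_3^{n_3-n_4}$, as a formal monomial. So (1) and (4) give
$$|\text{output}|+\deg(\text{weight})=\sum|\text{inputs}|-\operatorname{ind}\cdot(1,1).\tag{5}$$
On two fixed adjacent columns, all lifts of $\theta_\pm$ have the same degree $|\theta|$. This is because consecutive lifts have bigons of weight $1$ to a common point.

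Give the map $y\mapsto ax$ degree $\deg a+|x|-|y|$ in $G^k$. In $G^{k+1/2}$, subtract $|\theta|+(1,1)$ from this. By (5), $G(\tilde\beta)$ is a bigraded complex and $\Phi$ has degree zero.

The cone of $\Phi$ is free over $R_N$, and is acyclic modulo the nilpotent ideal $(U,V)$ by Theorem 5. Lift a homogeneous contraction of its reduction to a map $\kappa$. Then $\partial\kappa+\kappa\partial$ is the identity plus a nilpotent map, so it is invertible. The cone is therefore contractible. In both theories we obtain
$$M(\tilde\beta)\simeq G(\tilde\beta)\quad\text{as bigraded complexes over }R_N.\tag{6}$$

### 5.2. Comparing the two cones

The data $Y_i$ and $E_\pm$ are the same in both theories. We now identify $M_i$ and $F_\pm$.

Let $C_i$ be the complex $M(\nu_i)$ over $\mathbb F[W,Z]$ defined with the weights $W^{n_1}Z^{n_4}$. Both $\nu_i$ are isotopic to $\mu$ in the complement of $p_1,p_4$. So $C_i\simeq CFK(K)$ in both theories, with the variables renamed.

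Bigons for $\nu_0$ have $n_2=n_3=n_4$, and those for $\nu_1$ have $n_1=n_2=n_3$. Hence
$$\begin{aligned}
M_0&=C_0\otimes A_0,&&W=a_1,\quad Z=a_2V,\\
M_1&=C_1\otimes A_1,&&W=Ua_3,\quad Z=a_4 .
\end{aligned}\tag{7}$$

The two substitutions agree in $B_+$. Triangles with sides on $\nu_0,\nu_1$ and $\boldsymbol\alpha$ or $\Gamma$ have $n_2=n_3$, so their weight in $B_+$ is $W^{n_1}Z^{n_4}$. Thus
$$F_+=F\otimes B_+,$$
where $F:C_0\to C_1$ is multiplication by $\theta_+$ over $\mathbb F[W,Z]$. The bigons of type $+$ miss $p_1$ and $p_4$, so $F$ is a homogeneous homotopy equivalence by Lemma 3.

On the generators of $C_i$, the sum of the height and the Alexander grading $\frac12(g_1-g_2)$ is constant. In the Heegaard theory this follows from (1) and (4). In the curve theory it holds across all components of $\Gamma$, because the difference between the two gradings of a column changes by $2$ at each crossing of a lift of the segment $p_1p_4$.

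Use primes for the curve theory and no primes for the Heegaard theory. Choose a homogeneous homotopy equivalence $\varphi_1:C_1\to C_1'$. Adjust the integer constant in $H$ so that it preserves height. This fixes the bijection in Theorem 1(b).

Choose a homogeneous, height-preserving equivalence $\varphi_0:C_0\to C_0'$ with $F'\varphi_0\simeq\varphi_1F$. By (7), these maps induce equivalences $M^k\to M'^k$ on every column. They preserve height. They are also homogeneous for the degree $|\cdot|$, since on column $k$ this degree is $g-h\,d_k$, both on generators and on $W,Z$.

We claim that on every two adjacent columns
$$F_\pm'\varphi_0\simeq\varphi_1F_\pm.\tag{8}$$
For type $+$ this holds by construction.

For type $-$, recall that inverting either $W$ or $Z$ makes $CFK(K)$ homotopy equivalent to a free module of rank one, because $K\subset S^3$. Both $a_1$ and $a_4$ are units in $B_-$. By (7), the complexes $M_0\otimes B_-$ and $M_1'\otimes B_-$ are therefore equivalent to free modules of rank one, respecting degree and height.

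Each side of (8) is then multiplication by a unit that is homogeneous in degree and height. Such a unit is a power of $a_1$. Both sides preserve height, so the two powers agree. This proves (8).

The two maps in (8) are homotopic and are not null-homotopic, so they have the same degree. The maps $F_\pm$ and $F_\pm'$ both have degree $|\theta|$. Hence the equivalences $M^k\to M'^k$ have the same degree for all $k$.

Choose homogeneous, height-preserving homotopies $\eta_\pm$ in (8), one for each two adjacent columns. The formula
$$(f_0,f_1,f_\pm)\mapsto(\varphi_0f_0,\ \varphi_1f_1,\ \varphi_1f_\pm+\eta_\pm f_0)$$
defines a homogeneous chain map $G(\tilde\beta)\to G'(\tilde\beta)$. It is a homotopy equivalence on both terms of the cone (2), so it is a homotopy equivalence. With (6), we obtain a homogeneous equivalence
$$M(\tilde\beta)\simeq M'(\tilde\beta)\quad\text{over }R_N,\text{ for every }N.\tag{9}$$

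### 5.3. Removing the truncation

Both complexes in (9) are reductions of finitely generated free bigraded complexes over $R$. Their generators and relative degrees do not depend on $N$.

The equivalence is nonzero modulo $(U,V)$, since the Heegaard summand has Euler characteristic $\pm1$. Its degree is therefore a difference of degrees of generators, and so is bounded independently of $N$.

Consider the equivalence, a homogeneous homotopy inverse, the two homotopies, and the identities relating them. All their matrix entries have bounded bidegree. For large $N$, reduction $R\to R_N$ is bijective in these bidegrees. So the maps and identities lift to $R$.

This proves Theorem 1(b), and with it Theorem 1(a). ∎
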